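# A Short Proof of Perpetual Online Approximate Fairness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker who acts irrevocably, and does not know when the process will end, has to be approximately fair after every round. Kahana, Segal-Halevi and Hazon (2026) showed that this is possible under local balance conditions with parameters $n$ and $\sigma^2$. Their greedy $p$-potential rule keeps all $m$ fairness deficits at $O(\sigma\ln m+\sigma\sqrt{t\ln m/n})$ at every time $t$.

We give a simpler proof of this theorem, for the same rule and with a slightly better constant. The proof takes no derivatives. Its main steps are two triangle inequalities, one in the plane and one in $\ell_p$. It also covers discounted memory. Finally, we give a short proof of the accompanying $\Omega(\sqrt{t/n})$ lower bound, which forces a deficit above $c$ in $192nc^2$ rounds instead of $4900nc^2$.

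## 1 Introduction

When a process may stop at any moment, unfairness cannot be left for the last round to repair. Kahana, Segal-Halevi and Hazon (2026), henceforth KSH, model this problem by attaching a nonnegative *deficit* to each fairness requirement. Their main theorem says that one greedy rule keeps all the deficits small forever. This paper gives a shorter explanation of why the rule works.

### 1.1 Motivating application: allocating items as they arrive

Suppose that donated items arrive one at a time, and each must go at once to one of $n$ charities. A charity's deficit is the amount by which its bundle falls short of $1/n$ of its value for all the items so far. An item helps its recipient and sets the others back. For each charity, these effects cancel when averaged over the $n$ possible recipients.

For the sum of squared deficits, the analysis is immediate: expand the squares, and the linear terms cancel on average. To control the *largest* deficit well, however, one needs a power of logarithmic order. The task is to make the analysis of high powers nearly as easy as that of squares.

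### 1.2 Contributions

**The main theorem (Section 4).** KSH prove that, for every real $p\ge1$, every time $t$ and every $c>0$, the $p$-potential rule leaves at most

$$
m\left(\frac{4p^2\sigma^2+2\sqrt e\,p\sigma^2t/n}{c^2+4p^2\sigma^2}\right)^{p}
$$

deficits above $c$. Their perpetual fairness guarantees follow from this bound. We prove the bound and these guarantees with $3$ in place of $2\sqrt e\approx3.30$, under the same hypotheses.

**The negative result (Section 6).** We give a new adversary for online proportionality. Its analysis consists of one telescoping identity and the AM–GM inequality.

**Discounted memory (Section 7).** The discounted guarantee of KSH follows by changing one line of the main proof.

**Our techniques (informal).** A deficit $z$ enters the potential through $z^2+4p^2\sigma^2$, which is the squared length of the plane vector $(z,2p\sigma)$. We follow this length. It moves no more than $z$ does, and the change in its square is explicit. These two facts show that an average reference action is no worse than adding the same constant $3p\sigma^2/n$ to every squared deficit. Since the potential is a norm, the triangle inequality finishes the proof.

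## 2 Related Work

We discuss online fair allocation first, and then the techniques closest to ours. We end with a comparison of the proofs.

### 2.1 Online fair item allocation

Benadè et al. (2018) obtain envy $\tilde O(\sqrt{T/n})$ for a known horizon $T$ and values in $[0,1]$. KSH remove both assumptions. The model, the rule and the statements reproved here are theirs. We also keep their outline for the upper bound: compare the greedy action with the average reference action, treat each requirement separately, and count the large terms of the potential.

Neoh and Teh (2026) and Du and Sun (2026) study multiplicative approximations to proportionality up to one good. The former also bound additive envy when the horizon and the maximum item values are known. We know of no other proof of the KSH theorem.

On the negative side, Benadè et al. already use values determined by item counts, as do Berlin, Eden and Feldman (2026) for maximin shares. KSH prove the $\Omega(\sqrt{t/n})$ bound by offering larger values to agents with more slack. Our adversary uses both ideas, with an exponential value function that makes the deficits telescope.

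### 2.2 Potentials and online vector balancing

The argument for squares goes back to Blackwell (1956). Cesa-Bianchi and Lugosi (2003) analyze higher powers by Taylor expansion. Molinaro (2017) smooths an $\ell_p$ norm by a shift proportional to $p$.

Exponential potentials are the usual alternative (Spencer 1977), and a decreasing learning rate makes them independent of the horizon (Cesa-Bianchi and Lugosi 2006). They lead to a different rule, so they do not prove the theorem considered here.

### 2.3 Moment inequalities

The form of Lemma 4.1 is modeled on the inequality $\|z+X\|_{2p}^2\le z^2+(2p-1)\|X\|_{2p}^2$ for a mean-zero random variable $X$; see Rio (2009). In our setting that inequality gives $n^{-1/p}$ where we need $1/n$. Martingale moment bounds with the right dependence on the variance appear in Pinelis (1994). We use neither result. We do borrow the quadratic bound on $e^x$ from the standard proof of Bernstein's inequality.

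### 2.4 Comparison summary

| Step | KSH | This paper |
|---|---|---|
| One requirement | Taylor–Lagrange, with a separate lemma bounding the second derivative on an interval | Triangle inequality in the plane, with elementary bounds on powers of $1+s$ |
| All requirements | A Jensen power-sum lemma, then a concavity-transfer lemma | Triangle inequality in $\ell_p$ |
| Lower bound | Two potentials, with rounds split into two classes that are counted separately | One telescoping identity and AM–GM |

## 3 Model

This section recalls the full-history model of KSH.

### 3.1 Actions and deficits

There is a set $Q$ of $m\ge2$ *tracked requirements*. After round $t$, requirement $q$ has deficit $z_q^t\ge0$, and $z_q^0=0$.

Round $t+1$ reveals a nonempty set $A^{t+1}$ of actions. For each $a\in A^{t+1}$, it also reveals the vector $z^{t+1}(a)\in\mathbb R_{\ge0}^Q$ that $a$ would produce. These inputs may depend on the whole history. The decision maker picks an action $a^{t+1}$, and then $z^{t+1}:=z^{t+1}(a^{t+1})$. A rule is *fully online* if it uses neither the horizon nor future inputs.

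**Definition 3.1 (Violated requirements).** Let $\mathcal D^t(c):=\{q\in Q: z_q^t>c\}$. The outcome at time $t$ is *$c$-fair* when this set is empty.

### 3.2 Local balance

Write $[x]_+:=\max\{x,0\}$ and $[n]:=\{1,\dots,n\}$.

**Definition 3.2 (Local balance conditions).** An instance is *locally balanced with parameters $n$ and $\sigma^2$* if, in each round $t+1$, there are *reference actions* $\hat a_1,\dots,\hat a_n\in A^{t+1}$, possibly repeated, and real *shifts* $\Delta_q(k)$ such that, for every $q\in Q$,

$$
z_q^{t+1}(\hat a_k)\le\bigl[z_q^t+\Delta_q(k)\bigr]_+\qquad(k\in[n]),\tag{1}
$$

$$
\sum_{k=1}^n\Delta_q(k)\le0,\qquad\sum_{k=1}^n\Delta_q(k)^2\le\sigma^2.\tag{2}
$$

KSH assume $\sigma\ge1$. We allow any $\sigma>0$.

## 4 The Online Decision Rule

**Roadmap.** Lemma 4.1 treats one requirement in one round. Theorem 4.2 sums it over requirements and rounds, and Corollary 4.3 reads off the fairness threshold.

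### 4.1 The $p$-potential rule

Fix a real $p\ge1$, and put

$$
b:=2p\sigma,\qquad\delta:=\frac{3p\sigma^2}{n}.
$$

The potential of a deficit vector $z$ is

$$
\Psi(z):=\Bigl(\sum_{q\in Q}(z_q^2+b^2)^p\Bigr)^{1/p}=\|z^2+b^2\mathbf 1\|_p ,
$$

where $z^2$ is the coordinatewise square and $\mathbf 1$ is the all-ones vector. The *$p$-potential rule* picks any action minimizing $\Psi(z^{t+1}(a))$, so it is fully online. We write $\Psi^t:=\Psi(z^t)$.

### 4.2 Analysis under local balance

For $|x|\le1$, the exponential series gives $e^x\le1+x+(e-2)x^2\le1+x+\frac34x^2$. Hence

$$
(1+s)^{2p}\le e^{2ps}\le1+p\,(2s+3ps^2)\qquad\text{for }|s|\le\frac1{2p}.\tag{3}
$$

**Lemma 4.1 (One requirement, one round).** *Let $z\ge0$, and let $\Delta_1,\dots,\Delta_n$ be reals with $\sum_k\Delta_k\le0$ and $\sum_k\Delta_k^2\le\sigma^2$. Then*

$$
\frac1n\sum_{k=1}^n\bigl((z+\Delta_k)^2+b^2\bigr)^p\le(z^2+b^2+\delta)^p .
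$$

*Proof.* Scaling $z$, $\sigma$ and the $\Delta_k$ by a common positive factor changes neither the hypotheses nor the claim. So assume that $(z,b)$ is a unit vector. Then $|\Delta_k|\le\sigma=b/(2p)\le1/(2p)$.

Let $1+s_k$ be the Euclidean length of $(z+\Delta_k,b)$. The triangle inequality gives $|s_k|\le|\Delta_k|$, and squaring the length gives

$$
2s_k+s_k^2=2z\Delta_k+\Delta_k^2 .
$$

Adding $(3p-1)s_k^2\le(3p-1)\Delta_k^2$ to this identity and using (3), we get

$$
(1+s_k)^{2p}\le1+p\,(2s_k+3ps_k^2)\le1+p\,(2z\Delta_k+3p\Delta_k^2).
$$

By the hypotheses, the average of the right side over $k$ is at most $1+p\delta$. By Bernoulli's inequality, this is at most $(1+\delta)^p$. ∎

The bound in the lemma is again a $p$-th power, so its sum over the requirements is the $p$-th power of a norm.

**Theorem 4.2 (Few violated requirements).** *On a locally balanced instance, the $p$-potential rule satisfies, for all $t\ge0$ and $c>0$,*

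$$
\Psi^t\le m^{1/p}(b^2+\delta t)
\qquad\text{and}\qquad
|\mathcal D^t(c)|\le m\left(\frac{4p^2\sigma^2+3p\sigma^2t/n}{c^2+4p^2\sigma^2}\right)^p .
$$

*Proof.* In round $t+1$,

$$
(\Psi^{t+1})^p
\le\frac1n\sum_{k=1}^n\sum_{q\in Q}\bigl((z_q^t+\Delta_q(k))^2+b^2\bigr)^p
\le\sum_{q\in Q}\bigl((z_q^t)^2+b^2+\delta\bigr)^p
\le\bigl(\Psi^t+m^{1/p}\delta\bigr)^p .
$$

The first inequality holds because the chosen action is no worse than any reference action, and $0\le z_q^{t+1}(\hat a_k)\le|z_q^t+\Delta_q(k)|$ by (1). The second is Lemma 4.1. The third is the triangle inequality in $\ell_p$, as $\|\delta\mathbf 1\|_p=m^{1/p}\delta$.

Since $\Psi^0=m^{1/p}b^2$, the first claim follows. The second follows because each $q\in\mathcal D^t(c)$ contributes at least $(c^2+b^2)^p$ to $(\Psi^t)^p$. ∎

**Corollary 4.3 (Perpetual fairness).** *On a locally balanced instance, the $p$-potential rule is $c_t$-fair at every time $t\ge0$, where*

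$$
c_t:=\sigma\,m^{1/(2p)}\sqrt{4p^2+\frac{3pt}{n}} .
$$

*In particular, for $p=\ln(2m)$,*

$$
c_t\le\sqrt e\,\sigma\sqrt{4\ln^2(2m)+\frac{3t\ln(2m)}{n}}
=O\!\left(\sigma\ln m+\sigma\sqrt{\frac{t\ln m}{n}}\right).
$$

*Proof.* For every $q$ we have $(z_q^t)^2\le\Psi^t\le c_t^2$. If $p=\ln(2m)$, then $p\ge1$ and $m^{1/p}\le e$. ∎

Since $3<2\sqrt e$, this proves the main theorem of KSH and both of its corollaries.

## 5 Applications

Consider online allocation among $n\ge2$ agents. The item of round $t$ has value $x_i^t\in[0,1]$ for agent $i$ and is given to agent $a^t$. The *proportionality deficit* of $i$ is

$$
d_i^t:=\sum_{r=1}^t x_i^r\Bigl(\frac1n-\mathbf 1\{a^r=i\}\Bigr).
$$

Take $z_i^t:=[d_i^t]_+$, and let $\hat a_k$ give the item to agent $k$. The shifts $\Delta_i(k):=x_i^{t+1}(1/n-\mathbf 1\{k=i\})$ satisfy (1). They sum to zero, and their squares sum to $(x_i^{t+1})^2(1-1/n)\le1$. Corollary 4.3 therefore gives $d_i^t\le O(\ln n+\sqrt{t\ln n/n})$ at all times.

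KSH verify local balance in four further settings: scale-based proportionality for items and for public decisions, scale-based envy-freeness, and classical EF$c$ with a known value set. Corollary 4.3 applies to each of them unchanged.

## 6 The Limits of Full-History Fairness

We stay in the allocation model of Section 5. Fix a real $c\ge1$. A prefix is *$c$-fair* if $d_i^t\le c$ for every agent $i$ and every time $t$ in it.

**Setup.** The *lag* of agent $i$ is

$$
\ell_i^t:=\frac tn-\bigl|\{r\le t:a^r=i\}\bigr| .
$$

The lags always sum to zero. Put

$$
\theta:=1-\frac1{2c},\qquad y_i^t:=\theta^{\,3c-\ell_i^t},\qquad\kappa:=2c\,(1-\theta^{1/n})-\frac1n .
$$

Bernoulli's inequality gives $\theta^c\ge\frac12$. In the binomial series of $(1-\frac1{2c})^{1/n}$, every term after the first is negative, so $1-\theta^{1/n}\ge\frac1{2cn}+\frac{1-1/n}{8c^2n}$. As $n\ge2$, we obtain

$$
\theta^{3c}\ge\frac18,\qquad\kappa\ge\frac1{8nc}.\tag{4}
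$$

**Adversary.** As long as no lag has exceeded $3c$, the next item has values

$$
x_i^{t+1}:=1-y_i^t\in[0,1).
$$

We call such a round *active*. Once some lag exceeds $3c$, all later items have value zero for everyone, so the deficits stop changing.

**Lemma 6.1 (Deficits from lags).** *If $t\ge1$ and rounds $1,\dots,t$ are active, then every agent $i$ satisfies*

$$
d_i^t>\ell_i^t-2c+\kappa\sum_{r=0}^{t-1}y_i^r .
$$

*Proof.* Fix $r<t$, and let $I:=\mathbf 1\{a^{r+1}=i\}$. The lag changes by $1/n-I$, so

$$
\theta^{1/n}y_i^{r+1}=\theta^Iy_i^r=\Bigl(1-\frac I{2c}\Bigr)y_i^r .\tag{5}
$$

Thus $Iy_i^r=2c\,(y_i^r-\theta^{1/n}y_i^{r+1})$, and

$$
d_i^{r+1}-d_i^r=\Bigl(\frac1n-I\Bigr)(1-y_i^r)
=(\ell_i^{r+1}-\ell_i^r)+2c\,\theta^{1/n}(y_i^r-y_i^{r+1})+\kappa y_i^r .
$$

Sum over $r<t$. The middle terms add up to $2c\,\theta^{1/n}(y_i^0-y_i^t)$. This exceeds $-2c$, since $y_i^0>0$ and, by (5), $\theta^{1/n}y_i^t\le y_i^{t-1}\le1$. ∎

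**Theorem 6.2 (Lower bound).** *Let $n\ge2$, and consider any online algorithm, possibly randomized and possibly told the horizon. For every $c\ge1$, an adaptive adversary can ensure that no $c$-fair prefix has length at least $192nc^2$. For every $T\ge n$, an adaptive adversary can force $\max_i d_i^T>\frac1{28}\sqrt{T/n}$.*

*Proof.* Run the adversary above for $T\ge192nc^2$ rounds against an arbitrary sequence of choices. We show that some deficit exceeds $c$ at time $T$.

Suppose that some lag exceeds $3c$ by time $T$. At the first such time, Lemma 6.1 gives that agent a deficit above $c$, which then persists.

Otherwise all $T$ rounds are active. Since the lags sum to zero, AM–GM and (4) give $\frac1n\sum_iy_i^r\ge\theta^{3c}\ge\frac18$ for every $r$. Averaging Lemma 6.1 over the agents yields

$$
\frac1n\sum_{i=1}^nd_i^T>-2c+\frac{T}{64nc}\ge c .
$$

This proves the first claim. For $T\ge192n$, the second follows by taking $c=\sqrt{T/(192n)}$. For $n\le T<192n$, we follow KSH and present $n-1$ items of value $1$ to everyone, and then items of value zero. Some agent receives none of the first $n-1$ items. Her deficit is $1-\frac1n\ge\frac12>\frac1{28}\sqrt{T/n}$. ∎

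## 7 Limited-Memory Fairness: Discounting

KSH also let old deficits fade according to a *memory function* $\gamma:\mathbb Z_{\ge0}\to(0,1]$. Their *discounted local balance conditions* keep (2) and replace (1) by

$$
z_q^{t+1}(\hat a_k)\le\bigl[\gamma(t)z_q^t+\Delta_q(k)\bigr]_+ .
$$

The role of time is played by the *squared history length*, defined by $\mathcal M_\gamma(0):=0$ and $\mathcal M_\gamma(t+1):=1+\gamma(t)^2\mathcal M_\gamma(t)$.

**Theorem 7.1 (Discounted memory).** *Under the discounted local balance conditions, Theorem 4.2 and Corollary 4.3 hold with $\mathcal M_\gamma(t)$ in place of $t$ in the bounds.*

*Proof.* Write $g:=\gamma(t)$. In the proof of Theorem 4.2, apply Lemma 4.1 at $gz_q^t$ instead of $z_q^t$. This gives

$$
\Psi^{t+1}\le\bigl\|g^2(z^t)^2+(b^2+\delta)\mathbf 1\bigr\|_p
\le g^2\Psi^t+m^{1/p}\bigl((1-g^2)b^2+\delta\bigr).
$$

By induction, $\Psi^t\le m^{1/p}(b^2+\delta\mathcal M_\gamma(t))$. The other claims follow from this bound as before. ∎

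## 8 Conclusions and Future Work

The perpetual guarantee of the $p$-potential rule rests on one fact: a locally balanced round costs no more than adding $3p\sigma^2/n$ to every squared deficit. This cost is independent of the current deficits and of the time, so the rule needs no horizon.

For proportionality with values in $[0,1]$ and $t\ge n\ln n$, the bounds of Sections 5 and 6 still differ by a factor of order $\sqrt{\ln n}$. Our arguments do not determine whether this factor is necessary.
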